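\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{void}[theorem]{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\gt}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
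\DeclareMathOperator{\tp}{tp}

\title{A Short Proof of the Blockwise Navarro Alperin Weight Conjecture for Double Covers of Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Du, Huang and Zhang that the spin blocks of the double covers of symmetric and alternating groups satisfy the blockwise Navarro Alperin weight conjecture.
\end{abstract}

\section{Introduction}

For $\eta\in\{\pm1\}$, the double cover $\tilde S_n^\eta$ of $S_n$ is generated by a central involution $z$ and elements $s_1,\ldots,s_{n-1}$, subject to
$$
s_i^2=\eta,\qquad (s_is_{i+1})^3=\eta,\qquad s_is_j=-s_js_i\quad(|i-j|\geq2).
$$
Inside the group, the sign $-1$ is always read as $z$. We write $\varepsilon$ for the sign character and $\tilde A_n$ for its kernel. Irreducible characters and blocks on which $z$ acts as $-1$ are called spin.

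Let $p$ be a prime and $X$ a finite group. All ordinary and Brauer characters take their values in $\bar\Q_p$. A weight of $X$ is a pair $(R,\varphi)$ consisting of a $p$-subgroup $R$ and a defect-zero character $\varphi\in\Irr(N_X(R)/R)$. It belongs to the block $\mathrm{bl}(\varphi)^X$. Let $\cW(X)$ be the set of conjugacy classes of weights, and $\cW(B)$ the subset belonging to a block $B$. Navarro's refinement of Alperin's conjecture, in the form considered in \cite{DHZ}, is the following.

\begin{conjecture}[\cite{Nav}, \cite{Tur14}]\label{conj}
Some bijection $\IBr(X)\to\cW(X)$ preserves blocks and commutes with $\Out(X)\times\Gal(\bar\Q_p/\Q_p)$.
\end{conjecture}

Turull \cite{Tur14} treated $p$-solvable groups, and Du and Huang \cite{DH} treated $S_n$ and $A_n$. We give a new proof of the main theorem of \cite{DHZ}.

\begin{theorem}[Du--Huang--Zhang]\label{main}
Let $p$ be odd. The spin blocks of $\tilde S_n^+$, $\tilde S_n^-$ and $\tilde A_n$ satisfy Conjecture~\ref{conj}.
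\end{theorem}

The remaining blocks, including all blocks for $p=2$, have the same Brauer characters and weights as blocks of $S_n$ or $A_n$. So, as observed in \cite{DHZ}, Theorem~\ref{main} and \cite{DH} give the conjecture for these groups at every prime.

We keep the plan of \cite{DHZ}, which is to show that the Galois group acts in one and the same way on all Brauer characters and all weights of a spin block. The two halves of the proof are different. For Brauer characters, \cite{DHZ} uses an induction over centralizers of $p$-elements, with Brauer's second main theorem and permutation lemma. We simply restrict Schur's difference characters to $p$-regular elements. For weights, \cite{DHZ} constructs matrix representations and follows signs through Humphreys products. We split off one tensor factor from an algebra over $\Q_p$, and an ordinary wreath product remains. Each argument gives the cardinality together with the Galois action, so the counts of Olsson \cite{Ols92} and Michler--Olsson \cite{MO91} are reproved rather than assumed. We also treat the exceptional automorphisms of $\tilde A_6$, a check not written out in \cite{DHZ}.

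Several ingredients have precedents. Wall's invariants of graded algebras were applied to spin characters by Turull \cite{Tur92} and Hoffman \cite{Hof}. The change of generators in Proposition~\ref{untwist} adapts the isomorphism of Sergeev \cite{Ser} and Yamaguchi \cite{Yam}; compare the twisted wreath products of \cite{KL} and the matrices of \cite[Section~6]{DHZ}. The partitions in Section~\ref{sec:global} label the basic set of Brunat and Gramain \cite{BG}, and the relation between Galois action and bar cores is studied in \cite{BN} and \cite[Section~3]{DHZ}.

Section~\ref{sec:types} introduces the type of a character, which records both actions. Section~\ref{sec:global} deals with Brauer characters, Section~\ref{sec:radical} with radical subgroups, and Section~\ref{sec:weights} with weights. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{The Type of a Spin Character}\label{sec:types}

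From now on $p$ is odd, $h=(p-1)/2$, $F=\Q_p$, $G=\tilde S_n^\eta$ and $G^0=\tilde A_n$.

\begin{void}
\textbf{Computing in $G$.} Sending $s_i$ to $x_i-x_{i+1}$ embeds $G$ in the Clifford algebra with anticommuting generators $x_1,\ldots,x_n$ of square $\eta/2$. The element $[i,j]=x_i-x_j$ lifts the transposition $(i\,j)$, and
\begin{equation}\label{conjrule}
[i,j]^2=\eta,\qquad g[i,j]g^{-1}=\varepsilon(g)[g(i),g(j)]\quad(g\in G).
\end{equation}
Hence elements with disjoint supports anticommute if both are odd, and commute otherwise. A lift of a product of $k$ disjoint transpositions has square
$$
\eta_k=(-1)^{\binom k2}\eta^k.
$$
For a subgroup $H$ containing $z$, let $\cT(H)=FH\cdot\frac{1-z}2$, with the $\Z/2$-grading given by $\varepsilon$. If $H$ and $H'$ have disjoint supports, then $\cT(HH')$ is the graded tensor product $\cT(H)\gt\cT(H')$.
\end{void}

\begin{void}\label{types}
\textbf{Types.} A \emph{type} is a pair $(a,d)$ with $a\in\Z/2$ and $d\in F^\times/(F^\times)^2$. Types form an abelian group under
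$$
(a,d)(a',d')=(a+a',(-1)^{aa'}dd').
$$
Put $\tau=(1,2\eta)$. Since $-1$ is a square in $F$ when $p\equiv1\pmod4$, we have
\begin{equation}\label{tau}
\tau^k=(k,2^k\eta_k),\qquad\tau^2=(0,-1),\qquad\tau^4=\tau^{p+1}=1.
\end{equation}

Let $H\leq G$ contain $z$ and an odd element, and let $\chi$ be an irreducible ordinary or Brauer spin character of $H$. We call $\{\chi,\varepsilon\chi\}$ its \emph{association class}. If $\chi\neq\varepsilon\chi$, then $\chi$ stays irreducible on $H\cap G^0$, and we put $\chi^+=\chi$ and $\chi^-=\varepsilon\chi$. If $\chi=\varepsilon\chi$, we let $\chi^+$ and $\chi^-$ be the two constituents of $\chi$ on $H\cap G^0$, extended by zero to $H$. They are distinct, and odd elements interchange them. The \emph{difference character}
$$
\delta_\chi=\chi^+-\chi^-
$$
is nonzero, and up to sign it depends only on the association class. It is supported on odd elements in the first case and on even elements in the second.

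We say that $\chi$, or its association class, \emph{has type} $(a,d)$ if $\delta_\chi$ is supported on elements of parity $a$ and takes values in $F\cdot\sqrt d$. By linear independence of characters, $\Gal(\bar F/F)$ then preserves $\{\chi^+,\chi^-\}$ and acts on it as it acts on $\{\pm\sqrt d\}$. If $\chi$ is ordinary and has a type, it follows that the central idempotent of its association class lies in $\cT(H)$.
\end{void}

\begin{void}\label{wall}
\textbf{Graded Central Simple Algebras.} A finite-dimensional $\Z/2$-graded algebra over a field of characteristic zero is \emph{graded central simple} if it has no proper nonzero graded ideal and its even central elements are scalars. We need two facts from \cite{Wal}; see also \cite[Chapter~IV]{Lam}.
\begin{enumerate}
\item Such an algebra contains a homogeneous unit $v$, unique up to a scalar, with $xv=(-1)^{|x|(|v|+1)}vx$ for all homogeneous $x$. The square of $v$ is a scalar. Over $F$, we call $(|v|,v^2)$ the type of the algebra.
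\item A graded tensor product of two such algebras is graded central simple. Its distinguished unit is $v\otimes v'$, so types multiply.
\end{enumerate}
\end{void}

\begin{lemma}\label{dictionary}
Let $H$ be as in \ref{types}, and let $f\neq0$ be an even central idempotent of $\cT(H)$. Then $\cT(H)f$ is graded central simple if and only if $f$ is the idempotent of a single association class. In that case the class has the same type as the algebra.
\end{lemma}

\begin{proof}
The algebra is semisimple, and the dimension of the even part of its centre is the number of association classes belonging to $f$. This proves the first assertion, over $F$ and over $\bar F$.

Suppose that $f$ is the idempotent of $\{\chi,\varepsilon\chi\}$. The difference $e_{\chi^+}-e_{\chi^-}$ of the idempotents of $\chi^\pm$ is a nonzero rational multiple of $\sum_g\delta_\chi(g^{-1})g$. It has square $f$ and satisfies the commutation rule in \ref{wall}(1). By uniqueness over $\bar F$, we have $v=\pm\sqrt d\,(e_{\chi^+}-e_{\chi^-})$, where $v^2=df$. Since $v$ has coefficients in $F$, the character $\chi$ has type $(|v|,d)$.
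\end{proof}

\section{The Irreducible Brauer Characters of a Spin Block}\label{sec:global}

The classical results quoted below hold for both covers. Indeed, after extending scalars, $s_i\mapsto\sqrt{-1}\,s_i$ identifies the spin parts of their group algebras.

\begin{void}\label{schur}
\textbf{Spin Characters.} Let $n\geq2$. By Schur's theorem (\cite{Sch}, \cite[Chapter~8]{HH}), the association classes of ordinary spin characters of $G$ have representatives $\chi_\lambda$ indexed by the strict partitions $\lambda=(\lambda_1>\cdots>\lambda_l>0)$ of $n$. The difference character $\delta_\lambda$ of $\chi_\lambda$ vanishes except at the elements $g$ of cycle type $\lambda$, where
$$
\delta_\lambda(g)^2=2^a\,\eta_{n-l}\,\lambda_1\cdots\lambda_l.
$$
Here $a\in\{0,1\}$ is the parity of $n-l$. Thus $\chi_\lambda$ has type
$$
\tp(\lambda)=\tau^{|\lambda|-l}\cdot(0,\lambda_1\cdots\lambda_l).
$$
For $n\leq1$ this formula gives $1$, which is the type of $\cT(G)=F$. In that case $\chi_\lambda$ denotes the unique spin character.
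\end{void}

\begin{void}\label{blocks}
\textbf{Spin Blocks.} To remove a $p$-bar from a strict partition is to subtract $p$ from a part, leaving a strict partition, or to delete two parts with sum $p$. Removing as many $p$-bars as possible gives the $p$-bar-core. By \cite{Hum} and \cite{Cab}, the character $\chi_\lambda$ has defect zero exactly when $\lambda$ is a $p$-bar-core. The other spin blocks of $G$ are indexed by the $p$-bar-cores $\kappa$ with $n=|\kappa|+pw$ and $w>0$. The block $B_\kappa$ consists of all $\chi_\lambda$ and $\varepsilon\chi_\lambda$ such that $\lambda$ has $p$-bar-core $\kappa$. Their constituents on $G^0$ form a single block $B_\kappa^0$, which has the same idempotent $e_\kappa$ as $B_\kappa$. See also \cite[Section~13]{Ols93}.

Let $\Lambda_\kappa$ be the set of labels $\lambda$ in $B_\kappa$ with no part divisible by $p$. The bar quotient \cite[Section~4]{Ols93} is a bijection from $\Lambda_\kappa$ to the set of $h$-tuples of partitions of total size $w$. We denote the number of these tuples by $k(h,w)$.
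\end{void}

\begin{theorem}\label{global}
The set $\IBr(B_\kappa)$ consists of $k(h,w)$ association classes, all of type $\tp(\kappa)\tau^{pw}$.
\end{theorem}

\begin{proof}
Consider a strict partition $\lambda$ with no part divisible by $p$. Removing a $p$-bar preserves this property. Subtracting $p$ from a part lowers $|\lambda|-l$ by $p$ and does not change the product of the parts modulo $p$. Deleting the parts $j$ and $p-j$ lowers $|\lambda|-l$ by $p-2$ and divides the product by $j(p-j)\equiv-j^2\pmod p$. Since $(0,-1)=\tau^2$, both operations divide $\tp(\lambda)$ by $\tau^p$. Hence
\begin{equation}\label{constant}
\tp(\lambda)=\tp(\kappa)\tau^{pw}\qquad(\lambda\in\Lambda_\kappa).
\end{equation}

Write ${}^\circ$ for restriction to $p$-regular elements. For any block $B$, the sets $\IBr(B)$ and $\{\chi^\circ\mid\chi\in\Irr(B)\}$ have the same $\Z$-span. For $B=B_\kappa$, apply the map $\psi\mapsto\psi-\varepsilon\psi$ to this equality. For $B=B_\kappa^0$, apply $\psi\mapsto\psi-\psi^{s_1}$. As $\delta_\lambda^\circ=0$ whenever $p$ divides a part of $\lambda$, adding the results gives
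$$
\sum_{\phi\in\IBr(B_\kappa)}\Z\,\delta_\phi=\sum_{\lambda\in\Lambda_\kappa}\Z\,\delta_\lambda^\circ.
$$
By \eqref{constant}, every $\phi$ therefore has the stated type. The rank of the left side is the number of association classes. The rank of the right side is $|\Lambda_\kappa|$, because its generators are nonzero and have disjoint supports.
\end{proof}

\section{Radical Subgroups and Their Normalizers}\label{sec:radical}

\begin{void}\label{radical}
\textbf{Radical Subgroups.} For a sequence $\bc=(c_1,\ldots,c_r)$ of positive integers with sum $|\bc|>0$, let $R_\bc$ be the iterated wreath product of the translation groups of the spaces $\F_p^{c_j}$. It acts transitively on $\F_p^{c_1}\times\cdots\times\F_p^{c_r}$. By Alperin and Fong \cite[Section~2]{AF}, its normalizer in the symmetric group of this set is $R_\bc\rtimes L_\bc$, where
$$
L_\bc=\GL(c_1,p)\times\cdots\times\GL(c_r,p)
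$$
acts componentwise. Moreover, every radical $p$-subgroup of $S_n$ is conjugate to a product $R=\prod_\bc R_\bc^{m_\bc}$ with disjoint supports, for unique multiplicities $m_\bc$.

Every $p$-subgroup of $S_n$ lifts uniquely to a $p$-subgroup of $G$, and we identify the two. The subgroup in a weight is radical, so we need only consider the products $R$ above. If $R$ has $n_0$ fixed points, then $N_G(R)=R\rtimes H$, where $H$ is the preimage of
$$
S_{n_0}\times\prod_\bc L_\bc\wr S_{m_\bc}.
$$
\end{void}

We recall two facts about $\SL(c,p)$ for odd $p$. Its abelianization and Schur multiplier have odd order \cite{Kar}. Its only defect-zero character is the Steinberg character, which extends to the integer-valued Steinberg character of $\GL(c,p)$ \cite[Chapters~8 and~9]{JEH}. The relations between the $t_j$ in the next proof also appear in \cite[Lemma~2.3]{MO91} and \cite[Lemma~6.1]{DHZ}.

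\begin{lemma}\label{basic}
Let $q=p^{|\bc|}$ and let $\tilde L_\bc$ be the preimage of $L_\bc$ in $\tilde S_q^\eta$. The defect-zero spin characters of $\tilde L_\bc$ have degree $|L_\bc|_p$ and form $(p-1)^r/2$ association classes, all of type $\tau^q$.
\end{lemma}

\begin{proof}
By the first fact, $K=\prod_j\SL(c_j,p)$ lifts isomorphically to a unique subgroup of $\tilde L_\bc$, which is therefore normal. The quotient $\tilde L_\bc/K$ has order $2(p-1)^r$. It is generated by $z$ and lifts $t_j$ of the matrices $\mathrm{diag}(\xi,1,\ldots,1)\in\GL(c_j,p)$, where $\xi$ generates $\F_p^\times$. Each $t_j$ acts as a product of $b=q/p$ cycles of length $p-1$, so it is odd.

We claim that the $t_j$ commute. For $i\neq j$, write the underlying set as $\F_p\times Y$, where $t_i$ acts only on $\F_p$ and $t_j$ acts only on $Y$, by an odd permutation. Up to sign, $t_i$ is a product of elements of the form $\prod_{y\in Y}[(x,y),(x',y)]$. By \eqref{conjrule}, conjugation by $t_j$ negates each of the $b$ anticommuting factors and permutes them by an odd permutation. Since $b$ is odd, the product is fixed. This proves the claim.

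Let $\mathrm{St}$ be the Steinberg character of $L_\bc$. By the second fact and Gallagher's theorem, the defect-zero spin characters are the distinct products $\mathrm{St}\cdot\alpha$, where $\alpha$ runs over the $(p-1)^r$ linear characters of $\tilde L_\bc/K$ with $\alpha(z)=-1$. None of them is fixed by $\varepsilon$.

Now $t_j^h$ lifts a product of $hb$ disjoint transpositions, and $\binom{hb}2=b\binom h2+h^2\binom b2$. In terms of the Legendre symbol,
$$
t_j^{p-1}=\eta_{hb}=(-1)^{\binom h2}\eta_b^{\,h}=\left(\frac dp\right),\qquad\text{where }d=-2\eta_b.
$$
So the Frobenius automorphism multiplies the $p'$-root of unity $\alpha(t_j)$ and the element $\sqrt d$ by the same sign. This means that $\alpha(t_j)\in F\cdot\sqrt d$. Hence $\mathrm{St}\cdot\alpha$ has type $(1,d)$, and \eqref{tau} gives $(1,d)=\tau^{b+2}=\tau^{-b}=\tau^{pb}$.
\end{proof}

It follows from Lemma~\ref{dictionary} that the defect-zero part of $\cT(\tilde L_\bc)$ is a product of graded central simple algebras of type $\tau^q=(1,2\eta_q)$. By \ref{wall}(1), it has the form
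\begin{equation}\label{oneorbit}
\cE_\bc\oplus\cE_\bc v,\qquad v\text{ odd and central},\qquad v^2=\eta_q/2.
\end{equation}
Its even part $\cE_\bc$ is a product of $(p-1)^r/2$ central simple $F$-algebras of degree $|L_\bc|_p$.

\section{The Weights of a Spin Block}\label{sec:weights}

Let $R\neq1$ and $H$ be as in \ref{radical}. Let $\Delta_0$ be the set of fixed points of $R$, and let $\Delta_1,\ldots,\Delta_m$ be its other orbits, numbered so that those with the same $\bc$ are consecutive. Put $q_i=|\Delta_i|$, and let $H_i$ be the group of elements of $H$ supported on $\Delta_i$. Then $H_0=\tilde S_{n_0}^\eta$, every other $H_i$ is a copy of some $\tilde L_\bc$, and
$$
H/H_0H_1\cdots H_m\cong P=\prod_\bc S_{m_\bc}.
$$

Let $\kappa$ be a $p$-bar-core of size $n_0$, and let $f_0=f_\kappa\in\cT(H_0)$ be the idempotent of $\{\chi_\kappa,\varepsilon\chi_\kappa\}$. For $i\geq1$, let $f_i$ be the identity of the defect-zero part of $\cT(H_i)$. Then $f=f_0f_1\cdots f_m$ is an even central idempotent of $\cT(H)$. Put
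$$
\cA=\cT(H)f,\qquad\cA_i=\cT(H_i)f_i,\qquad\cE=\bigotimes_\bc\left(\cE_\bc^{\otimes m_\bc}\rtimes S_{m_\bc}\right),
$$
where $\cE$ is placed in even degree.

\begin{proposition}\label{untwist}
There is an isomorphism of graded $F$-algebras $\cA\cong\cD\otimes\cE$, where $\cD$ is graded central simple of type $\tp(\kappa)\tau^{n-n_0}$ and of dimension $2^m\dim\cA_0$.
\end{proposition}

\begin{proof}
We identify $\cA_0\gt\cdots\gt\cA_m$ with the subalgebra $\cT(H_0\cdots H_m)f$ of $\cA$. For $i\geq1$, write $\cA_i=\cE_i\oplus\cE_iv_i$ as in \eqref{oneorbit}. The $v_i$ anticommute with one another and commute with every $\cE_j$.

Whenever $\Delta_i$ and $\Delta_{i+1}$ have the same $\bc$, let $g_i\in H$ lift the Coxeter generator of $P$ that exchanges them. Then $g_i$ is odd and $g_i^2=\eta_{q_i}$. Choosing the $v_i$ successively, we may assume that $v_{i+1}=-g_iv_ig_i^{-1}$ for all these $i$. Set
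$$
\cD=\cA_0\gt F[v_1]\gt\cdots\gt F[v_m].
$$
By \ref{wall}(2), this algebra is graded central simple of type $\tp(\kappa)\tau^{q_1}\cdots\tau^{q_m}=\tp(\kappa)\tau^{n-n_0}$.

For each $g_i$, put
$$
u_i=v_i-v_{i+1},\qquad y_i=u_i^{-1}g_i\in\cA.
$$
We have $u_i^2=\eta_{q_i}=g_i^2$. Conjugation by either $u_i$ or $g_i$ acts as
$$
v_i\mapsto-v_{i+1},\qquad v_{i+1}\mapsto-v_i,\qquad v_j\mapsto-v_j\quad(j\neq i,i+1).
$$
Hence $y_i$ commutes with all $v_j$, and $y_i^2=1$. Since $y_i$ is $f$ times an even element supported on $\Delta_i\cup\Delta_{i+1}$, it also commutes with $\cA_0$ and with $y_j$ for $|i-j|\geq2$.

If $g_i$ and $g_{i+1}$ are both defined, then $x=u_iu_{i+1}$ satisfies $x+x^{-1}=-\eta_{q_i}$, so $x^3=\eta_{q_i}$. As $(g_ig_{i+1})^3=\pm1$, we get $(y_iy_{i+1})^3=\pm1$. Changing the signs of the $g_i$ successively, which does not affect the $v_j$, makes all these cubes equal to $1$. Thus the $y_i$ satisfy the Coxeter relations of $P$ and centralize $\cD$.

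Identify $\cE_i$ with $\cE_{i+1}$ through conjugation by $g_i$. Then $y_i$ acts on $\cE_1\otimes\cdots\otimes\cE_m$ as $g_i$ does, by exchanging these two factors. We obtain a graded homomorphism $\cD\otimes\cE\to\cA$. It is onto, since its image contains every $\cA_i$ and every $g_if=u_iy_i$. Both sides have dimension $|P|\prod_{i=0}^m\dim\cA_i$, so it is an isomorphism.
\end{proof}

The association class and the type of a weight $(R,\varphi)$ are defined through $\varphi\in\Irr(H)$.

\begin{theorem}\label{local}
Let $\kappa$ be a $p$-bar-core with $n=|\kappa|+pw$ and $w>0$. The set $\cW(B_\kappa)$ consists of $k(h,w)$ association classes, all of type $\tp(\kappa)\tau^{pw}$.
\end{theorem}

\begin{proof}
Weights with $R=1$ lie in blocks of defect zero, so let $R\neq1$. A defect-zero spin character $\varphi$ of $H$ has only defect-zero constituents on the subnormal subgroups $H_i$. Hence it is a character of $\cA$ for exactly one $p$-bar-core $\kappa$ of size $n_0$.

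We check that $(R,\varphi)$ then belongs to $B_\kappa$. By Cabanes's description of the Brauer correspondent (\cite{Cab}; see \cite[Theorem~4.0.10]{Liv}), we have $\Br_Q(e_\kappa)=\bar f_\kappa$ for a Sylow $p$-subgroup $Q$ of the symmetric group on the complement of $\Delta_0$. Here $\Br$ is the Brauer homomorphism and the bar denotes reduction modulo $p$. The centralizer of a transitive $p$-group is a $p$-group, so the $p$-regular elements of $C_G(R)$, and those of $C_G(Q)$, are exactly those of $H_0$. Block idempotents are supported on $p$-regular elements, and thus $\Br_R(e_\kappa)=\bar f_\kappa$. This element acts as the identity on the reduction of $\varphi$, as required.

It remains to describe the defect-zero characters of $\cA$ as $R$ varies with $n_0=|\kappa|$. Let $\cC_\bc$ be the set of isomorphism classes of simple $\bar F\otimes\cE_\bc$-modules. Since $\cE_\bc$ is a direct factor of a group algebra, the theory of wreath products \cite[Chapter~4]{JK} applies to $\cE$. The simple $\bar F\otimes\cE$-modules are indexed by the families $\mu=(\mu_V)$ of partitions, for $V\in\bigsqcup_\bc\cC_\bc$, such that $\sum_{V\in\cC_\bc}|\mu_V|=m_\bc$. The module with label $\mu$ is induced from $\bigotimes_V(V^{\otimes|\mu_V|}\otimes S^{\mu_V})$, where $S^{\mu_V}$ is a Specht module. It is Galois invariant, because every $V$ and every Specht module is. So $\cE$ is a product of central simple $F$-algebras $\cE_\mu$, each of trivial type.

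By Proposition~\ref{untwist} and Lemma~\ref{dictionary}, the factors $\cD\otimes\cE_\mu$ correspond to the association classes of characters of $\cA$, and all these classes have type $\tp(\kappa)\tau^{pw}$. Comparing dimensions, a character with label $\mu$ has degree
$$
\chi_\kappa(1)\,|P|\prod_V\frac{(\dim V)^{|\mu_V|}\dim S^{\mu_V}}{|\mu_V|!}
$$
up to a power of $2$. Now $\chi_\kappa$ has defect zero and $\dim V=|L_\bc|_p$ for $V\in\cC_\bc$. So this character has defect zero exactly when every $S^{\mu_V}$ does, that is, when every $\mu_V$ is a $p$-core.

We finish by counting as in \cite{AF} and \cite{MO91}. The set $\cC_j=\bigsqcup_{|\bc|=j}\cC_\bc$ has
$$
\sum_{r=1}^j\binom{j-1}{r-1}\frac{(p-1)^r}2=hp^{j-1}
$$
elements. The family $\mu$ determines the $m_\bc$, so the association classes in $\cW(B_\kappa)$ correspond to the families of $p$-cores with
$$
\sum_{j\geq1}p^{j-1}\sum_{V\in\cC_j}|\mu_V|=w.
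$$
The $p$-core tower \cite{Ols93} identifies partitions with arrays having $p^{j-1}$ $p$-cores in row $j\geq1$, almost all empty, where a node in row $j$ contributes $p^{j-1}$ to the size. Our families are the $h$-tuples of such arrays of total size $w$, and there are $k(h,w)$ of them.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

On blocks of defect zero we use the map $\chi^\circ\mapsto(1,\chi)$, which commutes with all group and Galois automorphisms. So assume $n\geq p$, and consider the blocks $B_\kappa$ and $B^0_\kappa$.

\begin{void}
\textbf{Automorphisms.} Let $X$ be $G$ or $G^0$. Since $z$ is the only central involution of $X$, the group $\mathrm{Aut}(X)$ acts on $X/\langle z\rangle$, with kernel $\mathrm{Hom}(X/\langle z\rangle,\langle z\rangle)$. For $n\neq6$, all automorphisms of $S_n$ and $A_n$ are induced by $S_n$. An outer automorphism of $S_6$ sends transpositions to triple transpositions, so it does not lift to $G$, as $\eta_3=-\eta_1$.

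Hence $\Out(G)$ is generated by $\iota\colon g\mapsto\varepsilon(g)g$, which fixes every $p$-subgroup and multiplies spin characters by $\varepsilon$. For $n\neq6$, the group $\Out(G^0)$ is generated by conjugation by an odd element, which we denote by $\iota^0$.
\end{void}

\begin{void}\label{bijection}
\textbf{The Bijections.} The Brauer characters in $\IBr(B_\kappa^0)$ are the constituents of the restrictions of those in $\IBr(B_\kappa)$. Likewise, the weights of $B_\kappa^0$ are the pairs $(R,\psi)$, where $(R,\varphi)$ is a weight of $B_\kappa$ and $\psi$ is a constituent of $\varphi$ on $H\cap G^0$. Indeed, defect zero is preserved in both directions because the index is prime to $p$, and the two blocks have the same idempotent. Since $H$ contains odd elements, the $G$-class of $R$ is a single $G^0$-class, and $\iota^0$ acts on these weights as an odd element of $H$ does.

By Theorems~\ref{global} and~\ref{local}, the sets $\IBr(B_\kappa)$ and $\cW(B_\kappa)$ have equally many association classes, all of one type $(a,d)$. By \ref{types}, every class on either side contributes as follows.
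\begin{enumerate}
\item If $a=1$, it gives two elements for $G$, interchanged by $\iota$, and one element for $G^0$, fixed by $\iota^0$.
\item If $a=0$, it gives one element for $G$, fixed by $\iota$, and two elements for $G^0$, interchanged by $\iota^0$.
\end{enumerate}
In both cases $\Gal(\bar F/F)$ fixes the single element and acts on the pair as on $\{\pm\sqrt d\}$. So any matching of the association classes yields bijections
$$
\IBr(B_\kappa)\to\cW(B_\kappa),\qquad\IBr(B_\kappa^0)\to\cW(B_\kappa^0)
$$
that commute with $\Gal(\bar F/F)$, and with $\iota$ and $\iota^0$ respectively. This proves the theorem except for $\tilde A_6$.
\end{void}

\begin{void}
\textbf{The Group $\tilde A_6$.} Let $X=\tilde A_6\cong\SL(2,9)$, so that $p\in\{3,5\}$. The group $\Out(X)$ is generated by $\iota^0$ and the automorphism $\gamma$ induced by any element of $\GL(2,9)$ of nonsquare determinant. We show that the bijection of \ref{bijection} commutes with $\gamma$.

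Let $p=3$. The $3$-regular classes of $X$ are determined by their traces, so $\gamma$ fixes every Brauer character. Up to conjugacy, the only nontrivial radical $3$-subgroup is the unitriangular group $U$. A diagonal matrix inducing $\gamma$ centralizes $N_X(U)/U$. So $\gamma$ acts trivially on both sides.

Let $p=5$. The only spin block of positive defect has $\kappa=(1)$, $w=1$ and $a=1$, so it has two irreducible Brauer characters and two classes of weights. It contains the two ordinary characters of degree $4$, which $\gamma$ interchanges and which differ on elements of order $3$. Hence $\gamma$ interchanges the two Brauer characters.

For the weights, take $R$ of order $5$ in $\F_{81}^\times\leq\GL(2,9)$. Then $N_X(R)/R$ is cyclic of order $4$, generated by the image of an element $x$ that acts on $\F_{81}^\times$ as the ninth power map. An element $t\in\F_{81}^\times$ of order $16$ has determinant $t^{10}$ of order $8$, so it induces $\gamma$. Since $t^{-1}xt=t^8x=-x$, it interchanges the two spin characters of $N_X(R)/R$. Thus $\gamma$ acts as the transposition on both two-element sets, and every bijection between them commutes with $\gamma$. This completes the proof of Theorem~\ref{main}.\qed
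\end{void}

\begin{thebibliography}{99}

\bibitem{AF} J. Alperin, P. Fong, Weights for symmetric and general linear groups, \emph{J. Algebra} \textbf{131} (1990), 2--22.

\bibitem{BG} O. Brunat, J.-B. Gramain, Basic sets for the double covering groups of the symmetric and alternating groups in odd characteristic, \emph{Algebr. Represent. Theory} \textbf{23} (2020), 193--207.

\bibitem{BN} O. Brunat, R. Nath, Galois automorphisms and Littlewood decompositions, \emph{Math. Z.} \textbf{313} (2026), Paper No. 72.

\bibitem{Cab} M. Cabanes, Local structure of the $p$-blocks of $\tilde S_n$, \emph{Math. Z.} \textbf{198} (1988), 519--543.

\bibitem{DH} Y. Du, X. Huang, The blockwise Galois Alperin weight conjecture for symmetric and alternating groups, \emph{Math. Z.} \textbf{311} (2025), Paper No. 3.

\bibitem{DHZ} Y. Du, X. Huang, J. Zhang, The blockwise Navarro Alperin weight conjecture for double covers of symmetric and alternating groups, arXiv:2509.13673.

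\bibitem{Hof} P. Hoffman, On the Schur index of graded representations, manuscript, University of Waterloo.

\bibitem{HH} P. Hoffman, J. F. Humphreys, \emph{Projective Representations of the Symmetric Groups}. Oxford University Press, 1992.

\bibitem{JEH} J. E. Humphreys, \emph{Modular Representations of Finite Groups of Lie Type}. Cambridge University Press, 2006.

\bibitem{Hum} J. F. Humphreys, Blocks of projective representations of the symmetric groups, \emph{J. London Math. Soc.} \textbf{33} (1986), 441--452.

\bibitem{JK} G. James, A. Kerber, \emph{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

\bibitem{Kar} G. Karpilovsky, \emph{The Schur Multiplier}. Oxford University Press, 1987.

\bibitem{KL} A. Kleshchev, M. Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, arXiv:2201.06870.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}. American Mathematical Society, 2005.

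\bibitem{Liv} M. Livesey, Brou\'e's perfect isometry conjecture holds for the double covers of the symmetric and alternating groups, arXiv:1408.4709.

\bibitem{MO91} G. Michler, J. Olsson, Weights for covering groups of symmetric and alternating groups, $p\neq2$, \emph{Canad. J. Math.} \textbf{43} (1991), 792--813.

\bibitem{Nav} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} \textbf{160} (2004), 1129--1140.

\bibitem{Ols92} J. Olsson, The number of modular characters in certain $p$-blocks, \emph{Proc. London Math. Soc.} \textbf{65} (1992), 245--264.

\bibitem{Ols93} J. Olsson, \emph{Combinatorics and Representations of Finite Groups}. Vorlesungen aus dem Fachbereich Mathematik der Universit\"at GH Essen, vol. 20, 1993.

\bibitem{Sch} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, \emph{J. Reine Angew. Math.} \textbf{139} (1911), 155--250.

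\bibitem{Ser} A. Sergeev, The Howe duality and the projective representations of symmetric groups, \emph{Represent. Theory} \textbf{3} (1999), 416--434.

\bibitem{Tur92} A. Turull, The Schur index of projective characters of symmetric and alternating groups, \emph{Ann. of Math.} \textbf{135} (1992), 91--124.

\bibitem{Tur14} A. Turull, The strengthened Alperin weight conjecture for $p$-solvable groups, \emph{J. Algebra} \textbf{398} (2014), 469--480.

\bibitem{Wal} C. T. C. Wall, Graded Brauer groups, \emph{J. Reine Angew. Math.} \textbf{213} (1964), 187--199.

\bibitem{Yam} M. Yamaguchi, A duality of a twisted group algebra of the symmetric group and a Lie superalgebra, \emph{J. Algebra} \textbf{222} (1999), 301--327.

\end{thebibliography}
\end{document}
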